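\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\m}{\mathfrak m}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\tr}{tr}

\title{On fibrations related to higher real $K$--theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fibration of Kitchloo and Wilson builds $E(n)$ from two suspensions of $ER(n)$. We extend it from $C_2$ to every finite $2$--subgroup $G$ of the Morava stabilizer group at the prime $2$: the Lubin--Tate spectrum $E_n$ is built from exactly $|G|$ copies of $E_n^{hG}$, each suspended by a virtual representation. Our main result determines when integer suspensions suffice. This happens if and only if $|G|\le2$ or $n=2$.
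\end{abstract}

\maketitle

\section{Introduction}

A theorem of Wood identifies $KU$ with the cofibre of $\eta$ on $KO$. Hu and Kriz \cite{HK} constructed real versions $\E(n)$ of the Johnson--Wilson spectra and computed their coefficients. From that computation Kitchloo and Wilson \cite{KW} obtained the fibration
\begin{equation}\label{kw}
\Sigma^{\lambda(n)}ER(n)\lra ER(n)\lra E(n),\qquad \lambda(n)=2(2^n-1)^2-1.
\end{equation}
They also record the observation of Hu and Kriz that it holds for any real oriented theory with $v_n$ inverted. By Hahn and Shi \cite{HS}, this includes the Lubin--Tate spectra.

Larger finite groups act on Lubin--Tate spectra. For them an exact analogue of \eqref{kw} is known at height $2$, where the eight cell complex $DA(1)$ of Hopkins and Mahowald serves for groups containing $Q_8$ (see Mathew \cite{Ma}). In general, Meier, Naumann and Noel show that the fixed points become complex orientable after smashing with a suitable finite complex (see Carrick \cite{Ca}). That result does not give a cell structure on the Lubin--Tate spectrum itself.

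This paper finds the analogue of \eqref{kw} for these groups at all heights, and decides when it can be written with integer suspensions. The prime is $2$ throughout.

For a spectrum $\E$ with an action of $G$, a subgroup $H$ and $V\in RO(G)$, put $\E_V^{hH}=(S^V\wedge\E)^{hH}$. Let $\alpha$ be the sign representation of $C_2$. Recall that a finite $2$--subgroup of a stabilizer group is cyclic or $Q_8$.

\begin{thm}\label{fib}
Let $G$ be a cyclic $2$--group or $Q_8$, with subgroups $1=G_0\subset\dots\subset G_r=G$ of orders $|G_i|=2^i$. Let $\mathbb A$ be an $E_\infty$--ring with $G$--action which has a $C_2$--equivariant unit of degree $d(1+\alpha)$, with $d>0$ odd. There are $W_1,\dots,W_r\in RO(G)$ such that, for every equivariant $\mathbb A$--module $\E$ and every $V\in RO(G)$, there are fibrations of $\mathbb A^{hG_i}$--modules
\[
\Sigma^{-1}\E^{hG_i}_{V+W_i}\lra \E_V^{hG_i}\lra \E_V^{hG_{i-1}}.
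\]
Hence the $\mathbb A^{hG}$--module $\E_V^{hG_j}$ has a filtration with the $[G:G_j]$ quotients
\[
\E^{hG}_{V+\sum_{i\in I}W_i},\qquad I\subset\{j+1,\dots,r\}.
\]
For cyclic $G$, each $W_i$ is a complex representation of real dimension $2^id$.
\end{thm}

\begin{exm}
Take $G=C_2$, $\mathbb A=MU_{\mathbb R}[\bar v_n^{-1}]$, $\E=\E(n)$ and the unit $\bar v_n^{2^n-1}$. Then $d=(2^n-1)^2$, and the proof gives $W_1=(d+1)+(d-1)\alpha$. The period $2^{n+1}(1-\alpha)$ of \cite{HK} turns $W_1$ into $2d$, and we recover \eqref{kw}. The theorem applies equally to the periodic localizations of $MU^{((G))}$ in \cite{HHR} and to their modules.
\end{exm}

From now on $E$ is the Lubin--Tate spectrum of height $n$ over $\F=\overline{\F}_2$, and $\mathbb S_n$ is the automorphism group of its formal group over $\F$. By \cite{HS}, Theorem~\ref{fib} applies to $E$ with $d=1$. For cyclic $G$ it builds $E$ over $E^{hG}$ with one representation cell in each dimension $0,2,\dots,2|G|-2$.

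Call an $E^{hG}$--module an \emph{even complex} if it has a finite filtration with quotients of the form $\Sigma^{2k}E^{hG}$. Base change to $E$ shows that an ordinary cell structure on $E^{hH}$ has at least $[G:H]$ cells, with equality exactly when all the cells are even. Our main theorem says when this bound is attained.

\begin{thm}\label{main}
Let $H\subsetneq G$ be finite subgroups of $\mathbb S_n$, with $[G:H]$ a power of $2$. Then $E^{hH}$ is an even complex over $E^{hG}$ if and only if $|H|$ is odd and either $[G:H]=2$ or $n=2$.

In particular, for a $2$--group $G$, the module $E$ is built from $|G|$ integer suspensions of $E^{hG}$ if and only if $|G|\le2$ or $n=2$.
\end{thm}

So the representations in Theorem~\ref{fib} cannot be dispensed with, except in these cases. We can also say how far Wood's theorem extends in its original form.

\begin{cor}\label{wood}
Let $G\subset\mathbb S_n$ be a nontrivial finite $2$--group. There is a finite spectrum $Y$ with even cells and an equivalence of modules $E^{hG}\wedge Y\simeq E$ if and only if $(n,G)$ is $(1,C_2)$ or $(2,Q_8)$.
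\end{cor}

\begin{remark}
We do not treat odd primes, and we do not find the least number of ordinary cells in the cases excluded by Theorem~\ref{main}.
\end{remark}

Theorem~\ref{fib} combines the argument of \cite{KW} with norms of units, which are used to produce periodicities in \cite{HHR,D}. Carrick and Hill \cite{CH} use related filtrations to compute Euler characteristics. Most of our work goes into Theorem~\ref{main}. For cyclic groups we show that the action on $E_*$ forces the cells into a rigid order, and that this order conflicts with the first two differentials computed in \cite{HS}.

\section{The fibrations}

\begin{proof}[Proof of Theorem~\ref{fib}]
Let $\sigma$ be the sign representation of $G_i$ with kernel $G_{i-1}$, and let $\rho$ be the regular representation of $G_i$. The cofibration $(G_i/G_{i-1})_+\to S^0\to S^\sigma$ gives a fibration of modules
\begin{equation}\label{basic}
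\E^{hG_i}_{V-\sigma}\lra\E_V^{hG_i}\lra\E_V^{hG_{i-1}}.
\end{equation}
These cannot be iterated as they stand, since $\sigma$ need not extend to $G$. However, the norm of the given unit from $C_2$ to $G_i$ is a unit of degree $d\rho$. So it is enough to find $W_i$ which restricts to $1-\sigma$, or to
\[
1-\sigma+d\rho=(d+1)+(d-1)\sigma+d(\rho-1-\sigma).
\]
If $G$ is cyclic, the right side is a sum of complex characters because $d$ is odd, and these all extend to $G$.

If $G=Q_8$, replace the unit by an odd power so that $d\equiv1$ mod $4$, and take $W_1=(d+1)+\frac{d-1}4\mathbb H$. For $i=2,3$ the representation $1-\sigma$ already extends.

Since $V+W_i$ is again in $RO(G)$, the filtration follows by downward induction on $j$.
\end{proof}

For the rest of the paper we use that $E^{hG}\to E$ is a faithful $G$--Galois extension (see \cite{HMS}). Base change therefore identifies $E^{hG}$--modules with $E$--modules carrying a semilinear $G$--action. It takes $E^{hH}$ to $F(G/H_+,E)$. We say that such a module is a \emph{complex of type} $(k_1,\dots,k_l)$ if it is filtered with quotients $\Sigma^{2k_1}E,\dots,\Sigma^{2k_l}E$, listed from the bottom. Matrices are always written in bases adapted to the filtrations.

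\section{The coefficient ring}

Write $A=E_0$, with maximal ideal $\m$, and $\omega^k=E_{2k}$. Let $\mathcal O$ be the endomorphism ring of the formal group over $\F$, with uniformizer $S$. The central element $c=-1$ acts on $\omega^k$ by $(-1)^k$. Every finite $2$--subgroup of $\mathbb S_n$ lies in $1+S\mathcal O$.

Modulo $(2,\m^2)$ the square of a generator of $\omega$ is invariant under $1+S\mathcal O$. We may thus identify all the $\omega^k/(2,\m^2)$, $k$ odd, with one representation $\M$. It is the mod $2$ Dieudonn\'e module (compare \cite{DH,GH}). Indeed, the Dieudonn\'e crystal is constant over $A/(2,\m^2)$, and its constant sections map bijectively to the Lie algebra $\omega^{-1}/(2,\m^2)$ by the Kodaira--Spencer isomorphism.

So $S$ acts on $\M$ as a single nilpotent Jordan block of size $n$. Say that an element has \emph{depth} $j$ if it lies in $S^j\M$ but not in $S^{j+1}\M$. The $S^j\M$ are the only invariant subspaces. Hence units have depth $0$ and $v_j$ has depth $n-j$. If $g$ has order $N=2^r\ge2$, then $g-1$ is a unit times $S^m$, where $m=2n/N$. It raises depth by exactly $m$, as long as the result is less than $n$.

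In this section and the next, $G=\langle g\rangle$ is cyclic of order $N$. The Dieudonn\'e module is free over the discrete valuation ring $W(\F)[g]/(g^{N/2}+1)$, so $\M$ is free over $\F[G/C_2]$. Lift a basis to units $z_1,\dots,z_m\in\omega$, and call the $n$ elements $g^iz_j$, $0\le i<N/2$, the \emph{coordinates}. They are permuted by $G$ up to sign. As in \cite{BHSZ}, $E_*$ is the completion, at a $G$--stable ideal, of the Laurent polynomial ring $P_*$ on the coordinates over $W(\F)$.

Let $H=\langle\gamma\rangle\subset G$ have order $2d$, where $\gamma=g^{N/2d}$, and let $\zeta$ be a primitive $2d$--th root of unity. Adjoin $\zeta$ and impose $\gamma z=\zeta z$ on the coordinates. In degree zero this gives a map from $A$ to a power series ring $A_H$ over $W(\F)[\zeta]$. After base change to $A_H$ a semilinear action of $\gamma$ becomes linear, and on $\omega^k$ it is multiplication by $\zeta^k$. Reducing modulo $1-\zeta$ gives the ring
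\[
\Lambda_*=E_*/(2,\ \gamma z-z),
\]
on which $G/H$ acts. The ring $\Lambda_0$ is a power series ring over $\F$.

\begin{lemma}\label{coh}\leavevmode
\begin{enumerate}
\item[(a)] If $2d\mid k$ then $H^1(H;\omega^k)=0$.
\item[(b)] Elements of $A^H$ become $d$--th powers in $\Lambda_*$. So does $\xi(\gamma)$, for every cocycle $\xi\colon H\to\omega^k$ with $k\equiv d$ mod $2d$.
\item[(c)] Suppose that such a $\xi$ extends to a cocycle on $G$ which is nonzero modulo $\m$. Then the $d$--th root of $\xi(\gamma)$ in $\Lambda_*$ is the sum of the $G/H$--conjugates of a unit, and it is nonzero modulo $\m^2$.
\item[(d)] If $k$ is odd, the Tate cohomology of $G/C_2$ with coefficients in $\omega^k/2$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
The passage from $P_*$ to $E_*$ is a flat base change on $P_0^G$, and the $d$--th powers form a closed subring of $\Lambda_*$. So we may compute cohomology with monomials.

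Consider a monomial in $P_{2k}$ whose stabilizer up to sign is $\langle\gamma'\rangle$, of order $2d'$. It is a Laurent monomial of degree $k/d'$ in the elements $z\cdot\gamma'z\cdots\gamma'^{\,d'-1}z$. Hence $d'\mid k$, and $\gamma'$ acts on it by $(-1)^{k/d'}$. Parts (a) and (d) follow from Shapiro's lemma.

Monomials fixed by $H$ up to sign become $d$--th powers in $\Lambda_*$. Other orbit sums become zero, as do all elements $\gamma x-x$. When $k\equiv d$ mod $2d$, only monomials fixed up to sign contribute to $H^1(H;P_{2k})$. This proves (b).

In (c) all stabilizers lie in $H$, so the class on $G$ is the transfer of a class $\xi'$ on $H$. Since $\xi'$ is nonzero modulo $\m$, we have $\xi'(\gamma)=f^d$ for a unit $f\in\Lambda_{2k/d}$. Restricting the transfer gives $\xi(\gamma)=(\sum_{x\in G/H}xf)^d$. As $k/d$ is odd, $\Lambda_{2k/d}/\m^2$ is isomorphic to the span of the coordinates in $\Lambda_2$, which is free over $\F[G/H]$. A unit lies outside the radical of this module, so the sum of its conjugates is nonzero.
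\end{proof}

\section{The order of the cells}

A \emph{chain} of type $(k_1,\dots,k_l)$ is an $A$--module with semilinear $G$--action, filtered with quotients $\omega^{-k_1},\dots,\omega^{-k_l}$, such that $g$ acts modulo $\m$ as a single Jordan block. Any interval of cells in a chain is a chain. If $F(G_+,E)$ is a complex, then its $\pi_0$ is a chain of length $N$, because its reduction is the regular representation.

\begin{lemma}\label{pascal}
Let $\Lambda$ be a power series ring over $\F$, with maximal ideal $\mathfrak n$ and an action of $G$ over $\F$. Let $B$ and $B'$ be free $\Lambda$--modules of rank $l$. Suppose that $g$ acts on each semilinearly, by an upper triangular matrix which is a single unipotent Jordan block modulo $\mathfrak n$, up to conjugacy. Let $\psi\colon B'\to B$ commute with $g$. If all entries of $\psi$ lie in $\mathfrak n$ and its lower left entry is not in $\mathfrak n^2$, then $\det\psi\ne0$.
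\end{lemma}

\begin{proof}
The directional derivatives of $\psi$ at the closed point form a $g$--stable space of matrices over $\F$. It contains a matrix $X$ with lower left entry $1$. It suffices to find an invertible matrix in this space, for then the term of degree $l$ in $\det\psi$ is nonzero.

Change bases triangularly so that $g-1$ on $B/\mathfrak n$ and $g^{-1}-1$ on $B'/\mathfrak n$ are the standard shift matrices, and rescale $X$. Identify matrices with $\F[x,y]/(x^l,y^l)$, where $x^iy^j$ stands for row $l-i$ and column $j+1$. Then $g-1$ acts on matrices as multiplication by $x+y+xy$, and $X$ has constant term $1$.

For $s\in\F$, the coefficient of $x^iy^j$ in $\sum_e s^e(g-1)^eX$ is $\binom{i+j}{i}s^{i+j}$ plus lower powers of $s$. The Pascal matrix $\bigl(\binom{i+j}i\bigr)_{0\le i,j<l}$ has determinant $1$. So the determinant of this sum is a monic polynomial in $s$, and it is nonzero for some $s$.
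\end{proof}

\begin{prop}\label{order}
Let $d<N$ be a power of $2$. Consider a chain of type $(k_1,\dots,k_{N/d})$ in which all $k_i$ are congruent modulo $d$.
\begin{enumerate}
\item[(a)] The $k_i$ are distinct modulo $N$.
\item[(b)] Every cyclic permutation of $(k_i)$ is the type of a chain.
\item[(c)] Each of the two residue classes modulo $2d$ fills a cyclic interval of $N/2d$ positions.
\end{enumerate}
\end{prop}

\begin{proof}
Call the chain $U$, and twist by a power of $\omega$ so that $d\mid k_i$. Let $K\subset G$ have order $d$. The line $\omega^d$ has a $K$--invariant generator, so Lemma~\ref{coh}(a) gives $U$ a $K$--invariant adapted basis. By Nakayama's lemma the translates of the top basis vector are also a basis. Thus $U^K\cong T/T(g^{N/d}-1)$, where $T=A^K\langle g\rangle$ is the skew polynomial ring. After base change to $A_G$ the characteristic polynomial of $g$ is therefore $t^{N/d}-1$. This proves (a).

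Let $Q$ be the quotient of $U^K$ by a stage of the filtration. Then $Q=T/Tf$ with $f$ monic. We have $g^{N/d}-1=f'f$, and the kernel of $U^K\to Q$ is isomorphic to $T/Tf'$. Since $g^{N/d}-1$ is central, it also equals $ff'$. So $U^K$ has a submodule isomorphic to $Q$ with quotient $T/Tf'$. Extending scalars to $A$ proves (b).

By (a), each class modulo $2d$ occurs $N/2d$ times. Suppose (c) fails. Then there are at least four cyclic runs of constant residue, and the shortest has length $l\le N/4d$. By (b) and a twist we obtain a chain with three consecutive blocks $B,B',B''$, of ranks $l,l,1$ and residues $0,d,0$.

Let $H=\langle\gamma\rangle$ have order $2d$. By Lemma~\ref{coh}(a), the blocks have adapted bases on which $\gamma$ acts by $1,-1,1$. So $\gamma$ has matrix
\[
\begin{pmatrix}1&\phi&*\\0&-1&\phi'\\0&0&1\end{pmatrix}.
\]
Over $A_H$ this matrix has finite order and eigenvalues $\pm1$, so its square is $1$. It follows that $\phi\phi'=0$ over $\Lambda_0$. Adjacent cells of a chain form a nonsplit extension modulo $\m$, so $\phi'\ne0$ over $\Lambda_0$ by Lemma~\ref{coh}(c).

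Over $\Lambda_0$ the map $\phi\colon B'\to B$ is induced by $\gamma-1$, so it commutes with $g$. Its entries lie in $\m$, since $(g-1)^{N/2d}$ kills a Jordan block of size $2l$. The matrices of $g$ on $B$ and $B'$ have entries in $A^H$. By Lemma~\ref{coh}(b) we may take entrywise $d$--th roots of these matrices and of $\phi$, and the roots satisfy the same equivariance equation. By Lemma~\ref{coh}(c), Lemma~\ref{pascal} applies to them. Hence $\det\phi\ne0$ in the domain $\Lambda_0$, which contradicts $\phi\phi'=0$.
\end{proof}

\section{The boundary maps}

Now let $G$ be any nontrivial finite $2$--subgroup. We examine attaching maps in the Tate spectral sequence of $C_2=\langle c\rangle$, on which $G$ acts.

For $E$, the $E_2$--term consists of the classes $fa^s\in\hat H^s(C_2;E_{2j})$, where $f\in E_{2j}/2$ and $s\equiv j$ mod $2$. Put $w=(j-s)/2$. The computation of Hahn and Shi \cite{HS} says that the nonzero differentials are
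\begin{equation}\label{diff}
d_{2^{i+1}-1}(fa^s)=\frac{w}{2^{i-1}}\,v_if\,a^{s+2^{i+1}-1},\qquad 1\le i\le n.
\end{equation}
The page in question consists of the classes with $2^{i-1}\mid w$, with $f$ taken modulo $(2,v_1,\dots,v_{i-1})$.

Let $X$ be a complex with all $k_i$ even. Then $c$ is linear and unipotent on $X_0$, hence trivial. Define $\kappa$ on $X_0/2$ by $d_3(x)=\kappa(x)a^3$, and extend it $E_*$--linearly to an endomorphism of $X_*/2$ of degree $2$. By \eqref{diff} and the Leibniz rule,
\[
d_3(xa^s)=(\kappa+wv_1)(x)\,a^{s+3}.
\]
The map $\kappa$ commutes with $G$. By naturality it is upper triangular, with diagonal entries $(k_i/2)v_1$. Since $d_3^2=0$, it satisfies $\kappa^2=v_1\kappa$.

\begin{lemma}\label{odd}
Let $X\to Y\to\Sigma^2X'$ be a $C_2$--equivariant cofibration of $E$--modules, where $X$ and $X'$ are complexes for $C_2$ with all $k_i$ even. Let $\phi\colon X'_*/2\to X_{*+2}/2$ be induced by $c-1$ on $Y_*/2$. Then $\kappa\phi=\phi\kappa$.
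\end{lemma}

\begin{proof}
The boundary map lies in $\pi_1F_E(X',X)^{hC_2}$. Its class in filtration $1$ is the extension class $\phi a$, which has $w=0$. Thus $0=d_3(\phi a)=(\kappa\phi+\phi\kappa)a^4$.
\end{proof}

\begin{lemma}\label{two}
Let $Y$ have type $(0,k)$ with $k\equiv2$ mod $4$. Choose a basis $e\in Y_0$, $f\in Y_{2k}$ given by the cells, and write $gf=f+t_ge$ and $\kappa f=v_1f+ye$. Then $gy-y=t_gv_1$ in $\omega^{k+1}/2$, for all $g\in G$.
\end{lemma}

\begin{proof}
Compare the coefficients of $e$ in $g\kappa f=\kappa gf$, using $\kappa e=0$.
\end{proof}

\begin{lemma}\label{eight}
Let $n\ge2$. Let $Y$ have type $(k_1,\dots,k_{2t})$, with $k_i\equiv0$ mod $4$ for $i\le t$ and $k_i\equiv2$ mod $4$ for $i>t$. Then $\kappa$ has the block form $\left(\begin{smallmatrix}0&y\\0&v_1\end{smallmatrix}\right)$. If $\det y\ne0$ modulo $v_1$, then
\[
\sum_{i>t}(k_i-2)\equiv\sum_{i\le t}k_i\pmod 8.
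\]
\end{lemma}

\begin{proof}
On a complex with all $k_i$ divisible by $4$, the map $\kappa$ is nilpotent and $\kappa^2=v_1\kappa$, so $\kappa=0$. The $E_4$--term then consists of the classes with $w$ even, taken modulo $v_1$, and $d_5=0$ by parity. The formula $d_7(x)=\kappa_2(x)a^7$ on $\pi_0$ defines an upper triangular endomorphism $\kappa_2$ modulo $(2,v_1)$. Its diagonal entries are $(k_i/4)v_2$.

Write $X\to Y\to\Sigma^4X'$ for the two blocks. The preceding remarks apply to $X$, $X'$ and $F_E(X',X)$, and they give the block form of $\kappa$.

The boundary map lies in $\pi_3F_E(X',X)^{hC_2}$. A linear splitting $s$ of $Y_*\to(\Sigma^4X')_*$ commutes with $c$, so the boundary map has filtration at least $3$. Its class in filtration $3$ is the first obstruction to realizing $s$, namely $d_3(s)=(\kappa s+s\kappa)a^3=ya^3$. This class has $w=0$, and $d_7$ vanishes on it. Hence $\kappa_2y=y\kappa_2$ modulo $(2,v_1)$.

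Over the fraction field $y$ is invertible, so the two maps $\kappa_2$ have the same trace. As $v_2\ne0$, this is the stated congruence.
\end{proof}

\section{The case of cyclic groups}

\begin{prop}\label{cyclic}
Let $G$ be cyclic of order $N=2^r\ge4$, and let $n>2$. Then $F(G_+,E)$ is not a complex.
\end{prop}

\begin{proof}
Suppose it is. By Proposition~\ref{order}(c) with $d=1$, there is a run of $N/2$ cells of one parity immediately preceded by a cell of the other. After a shift, these cells give a cofibration
\[
E\lra Y\lra\Sigma^2X,
\]
where $X$ has type $(l_1,\dots,l_{2L})$, with $L=N/4$ and all $l_i$ even. Both $Y_0$ and $X_0$ are chains. By Proposition~\ref{order}(a), exactly $L$ of the $l_i$ are $2$ mod $4$. So $\tr\kappa=Lv_1$ on $X$.

\emph{Step 1. The entries of $\kappa$ lie in $\m$.}
The upper triangular endomorphisms of $X_*/2$ of degree $2$ are filtered by modules $\omega^k/2$ with $k$ odd. By Lemma~\ref{coh}(d), $\kappa$ is the sum of the $G/C_2$--conjugates of an upper triangular $\kappa'$.

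The reduction $X_0/\m$ is the regular representation of $G/C_2$. For any endomorphism $Z$ of that representation,
\[
\sum_x xZx^{-1}=\sum_x\tr(Zx^{-1})\,x.
\]
If $Z$ is upper triangular, every coefficient on the right equals $\tr Z$. So it is enough to show that $\tr\kappa'$ is not a unit.

If it were, then $Lv_1=(g-1)^{N/2-1}\tr\kappa'$ would be a nonzero element of $\M$ of depth $n-m$. This forces $L=1$ and $m=1$, that is, $n=2$.

\emph{Step 2. Both $l_1$ and $l_{2L}$ are divisible by $4$.}
Lemma~\ref{odd} gives a row $\phi=(\phi_1,\dots,\phi_{2L})$ with $\phi\kappa=0$. The first entry of this equation is $\phi_1(l_1/2)v_1=0$, and $\phi_1\ne0$ by Lemma~\ref{coh}(c). So $4\mid l_1$.

The reduction of $Y_0$ is a Jordan block of size $2L+1$, on which $c-1=(g-1)^{2L}$. Hence $\phi_{2L}$ is a unit and the other $\phi_i$ lie in $\m$. By Step 1, the last entry of $\phi\kappa=0$ says that $(l_{2L}/2)v_1=0$ modulo $(2,\m^2)$. So $4\mid l_{2L}$.

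For $N=4$ this already contradicts Proposition~\ref{order}(a). Assume $N\ge8$. By Proposition~\ref{order}(c) with $d=2$, the $l_i$ which are $2$ mod $4$ are
\[
\mu_t=l_{b+t}\quad(1\le t\le L),\qquad\text{for some } 1\le b<L.
\]

\emph{Step 3. Modulo $8$ we have}
\begin{equation}\label{reflect}
(l_{b+L+1},\dots,l_{2L},\,l_1,\dots,l_b)\equiv(\mu_L+2,\dots,\mu_{b+1}+2,\,\mu_b-2,\dots,\mu_1-2).
\end{equation}
For $t\le b$, apply Lemma~\ref{eight} to the cells in positions $b+1-t,\dots,b+t$. Modulo $v_1$ the block $y$ is an equivariant map, and its entries lie in $\m$ by Step 1. By Lemma~\ref{two}, $g-1$ takes its lower left entry to a nonzero multiple of $v_1$ in $\M$. Since $v_1$ is invariant, that entry does not lie in $(v_1)+\m^2$. Lemma~\ref{pascal} over $A/(2,v_1)$ now gives $\det y\ne0$.

Subtracting the resulting congruences for $t$ and $t-1$ yields $l_{b+1-t}\equiv\mu_t-2$. The same argument at the other end of the run, after a shift, yields $l_{b+L+t}\equiv\mu_{L+1-t}+2$ for $t\le L-b$. This proves \eqref{reflect}.

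\emph{Step 4. The contradiction.}
The sequence $(\mu_t)$ is the type of a chain. So is the left side of \eqref{reflect}, by Proposition~\ref{order}(b) applied to $X_0$. By Proposition~\ref{order}(c) with $d=4$, in each sequence any two entries $L/2$ places apart differ by $4$ modulo $8$.

Take $t=\min(b,L/2)$, so that $t\le b<t+L/2$. Then both $\mu_{t+L/2}-\mu_t$ and $(\mu_{t+L/2}+2)-(\mu_t-2)$ are $4$ modulo $8$, which is impossible.
\end{proof}

\section{The case of $Q_8$}

The group $Q_8$ occurs when $n=2m$ with $m$ odd. Above height $2$ even the second cell cannot be attached.

\begin{prop}\label{quat}
Let $G=Q_8$ and $m\ge3$. If $Y$ is a complex with two cells, then $G$ acts trivially on $Y_0/\m$. Consequently $F(G_+,E)$ is not a complex.
\end{prop}

\begin{proof}
The last sentence follows from the rest, since the regular representation has only one invariant line. We first construct an invariant curve.

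The centralizer of $G$ in $\mathcal O[1/2]$ is a central division algebra of degree $m$. So it contains a group $\mu$ of roots of unity of order $2^m-1$. The characters of $\mu$ on the quotients $S^j\M/S^{j+1}\M$ of the Dieudonn\'e module are successive Frobenius twists of a faithful character. Two of them agree exactly when their indices are congruent modulo $m$. Thus the fixed locus of $\mu$ in $\operatorname{Spf}A/2$ is a $G$--stable curve $Z=\operatorname{Spf}\F[[t]]$, and a section of depth $m$ has a simple zero on $Z$.

The group $G/C_2$ acts faithfully on $Z$. To see this, let $g$ have order $4$ and let $u$ generate $\omega$. Then $gu-u$ has depth $m$, so $gu/u\ne1$ on $Z$. If $g$ fixed $Z$, this function would be a square root of $1$, hence $1$.

By Hilbert's Theorem 90, a $G/C_2$--equivariant line bundle on $Z$ has a nonzero invariant rational section. Its order at $t=0$ is well defined modulo $4$. Call it the degree of the bundle. It is additive in tensor products.

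For $0<j<m$ the section $v_j$ vanishes on $Z$, by induction, since $\mu$ acts nontrivially on $\omega^{2^j-1}|_Z$. So $v_m$ is an invariant section of $\omega^{2^m-1}|_Z$ with a simple zero. As $4\mid2^m$, we get
\begin{equation}\label{deg}
\deg\omega=-1.
\end{equation}

The mod $2$ Dieudonn\'e bundle $M$ on $Z$ is a sum of $\mu$--eigenbundles $M_i$ of rank $2$, for $i\in\mathbb Z/m$, with $\omega\subset M_0$. Frobenius and Verschiebung form a periodic exact sequence between $M_{i+1}$ and the Frobenius pullback of $M_i$. Hence $\deg\det M_{i+1}=2\deg\det M_i$ for all $i$, and so all these degrees are $0$. Now use the Kodaira--Spencer isomorphism $\Omega^1\cong\omega\otimes(M/\omega)^\vee$, where $\Omega^1$ is the cotangent bundle of $\operatorname{Spf}A/2$ restricted to $Z$. It shows that every nontrivial $\mu$--eigenbundle $\mathcal N\subset\Omega^1$ has rank $2$ and
\begin{equation}\label{normal}
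\deg\det\mathcal N=2.
\end{equation}

Suppose now that $Y$ has type $(0,k)$ and that $G$ acts nontrivially modulo $\m$. Then so does some $g$ of order $4$. By Lemma~\ref{coh}(a) for $\langle g\rangle$, we have $4\nmid k$.

Let $k$ be odd. The section $\phi\in\omega^k/2$ of Lemma~\ref{odd} is $G$--invariant. By Lemma~\ref{coh}(c) it is $g+1$ applied to a unit, so it has depth $m$ and a simple zero on $Z$. Then \eqref{deg} gives $k\equiv-1$ mod $4$. But Lemma~\ref{odd} says that $\frac{k-1}2v_1\phi=0$ in $E_*/2$, so $k\equiv1$ mod $4$.

Let $k\equiv2$ mod $4$. By Lemma~\ref{two}, the section $y\in\omega^{k+1}/2$ is $G$--invariant modulo $v_1$, and $(g-1)y$ has depth $2m-1$. So $y$ has depth $m-1$. Replace $y$ by its $\mu$--eigencomponent of that depth, which is still $G$--invariant modulo $v_1$.

The depths of $y$ and $v_1$ are distinct, and both are $-1$ modulo $m$. So $y$ and $v_1$ vanish on $Z$, and their differentials form a basis of one nontrivial eigenbundle $\mathcal N$. Thus $dv_1\wedge dy$ is an invariant generator of $\det\mathcal N\otimes\omega^{k+2}$. Since $4\mid k+2$, this contradicts \eqref{normal}.
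\end{proof}

\section{The remaining cases}

\begin{prop}\label{four}
If $n=2$ and $G=C_4$, then $F(G_+,E)$ is a complex of type $(0,2,3,k)$, for some $k\equiv1$ mod $4$.
\end{prop}

\begin{proof}
The subgroups $C_4$ are conjugate in the extended stabilizer group. So we may work with the form of $E$ over $\F_4$ used by Beaudry, Bobkova, Hill and Stojanoska \cite{BBHS}, and then extend scalars. They prove that the Picard group of $E^{hC_4}$ is $\mathbb Z/32\oplus\mathbb Z/2$, generated by $S^1\wedge E$ and $S^{7+\sigma}\wedge E$. Here $\sigma$ is the sign representation.

Let $Y=S^0\cup_\nu e^4\cup_\eta e^6$. The classes $\eta$ and $\nu$ are detected modulo $\m$ by $t_1$ and $t_1^2$. These are nonzero on a generator $g$, because $g-1$ is a uniformizer of $\mathcal O$. So $E_0Y/\m$ is a single Jordan block.

Extend the unit of $E$ over $Y$. The adjoint map $E\wedge Y\to F(G_+,E)$ is injective modulo $\m$, since it is injective on the invariant line. Its cofibre $Q$ is therefore even and invertible. By \cite{BBHS}, $Q$ is $\Sigma^{2k}E$ or $\Sigma^{2k+1-\sigma}E$ for some $k$. Both restrict to $\Sigma^{2k}E$ over $C_2$. Since $c$ has trace zero on $\pi_0F(G_+,E)$, the integer $k$ is odd.

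Apply Lemma~\ref{odd} to $E\wedge C\nu\to F(G_+,E)\to\Sigma^2X'$. Over $C_2$ the module $X'$ has type $(2,k-1)$. The map $\phi$ is invertible, because $c-1$ has rank $2$ modulo $\m$. Comparing the traces of $\kappa$ gives $k\equiv1$ mod $4$.

Over $A_G$ the eigenvalues of $g$ are $1,\zeta^{-2},\zeta^{-3}$ and $\pm\zeta^{-k}$, with the minus sign in the twisted case. They must be the four distinct fourth roots of unity. So the sign is plus, and $Q=\Sigma^{2k}E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For necessity, restrict to a Sylow $2$--subgroup, which acts transitively on $G/H$. So we may assume that $G$ is a $2$--group. If $H=1$, Propositions~\ref{cyclic} and \ref{quat} give the result.

Suppose that $H\ne1$ and that $F(G/H_+,E)$ is a complex. Then $c\in H$, so over $C_2$ this module is a sum of copies of $E$. One summand maps by an equivalence to the top cell $\Sigma^{2k}E$, as $A$ is local. By \eqref{diff} this forces $2^{n+1}\mid k$. The fibre of the map to the top cell is again a sum of copies of $E$. Inductively, all the $k_i$ are divisible by $2^{n+1}$.

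Take $g\notin H$. Its order is at most $2n$, so it divides $2^{n+1}$. Then $g$ acts unipotently, and hence trivially, over $A_{\langle g\rangle}$. This is impossible, since it permutes $G/H$ nontrivially.

For sufficiency let $|H|$ be odd. If $[G:H]=2$, then $G=C_2\times H$. Choose a multiple $d$ of $|H|$ with $d\equiv1$ mod $2^{n+1}$. By \cite{HS} there are $C_2$--equivariant units of degrees $1+\alpha$ and $2^{n+1}(1-\alpha)$, and hence one of degree $2d-1+\alpha$. It is $H$--invariant modulo $\m$, so its average over $H$ is a $G$--equivariant unit. The fibration \eqref{basic} for the pair $H\subset G$ becomes
\[
\Sigma^{2d-1}E^{hG}\lra E^{hG}\lra E^{hH}.
\]

If $n=2$ and $4\mid|G|$, then $G$ is $C_4$, $Q_8$ or $Q_8\rtimes C_3$. The first case is Proposition~\ref{four}. The other two come from the equivalence $tmf\wedge DA(1)\simeq tmf_1(3)$ of \cite{Ma}. It shows that $E_0DA(1)/\m$ is the regular representation of $Q_8$, since $Q_8$ acts simply transitively on the points of order $3$ of the supersingular curve. Extend the unit of the even ring $E^{hH}$ over $DA(1)$. After base change to $E$ and reduction modulo $\m$, the resulting map $E^{hG}\wedge DA(1)\to E^{hH}$ is a map of regular representations which is nonzero on the invariant line. So it is an equivalence.
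\end{proof}

\begin{proof}[Proof of Corollary~\ref{wood}]
The two listed cases are given by $C\eta$ and $DA(1)$. By Theorem~\ref{main}, it remains to exclude $C_4$ at height $2$, and $C_2$ at heights $n\ge2$.

In the first case $E_0Y/\m$ would be a four dimensional representation of a subgroup $Q_8\supset C_4$, free over its centre. By Chouinard's theorem it would be free over $Q_8$, which its dimension forbids.

In the second case $Y$ has two cells, and $c-1$ induces a unit $\phi\in\omega^k/2$ with $k$ odd. All of $\mathbb S_n$ acts on $E_*Y$ and commutes with $c$, so $\phi$ is invariant under $1+S$. A unit of $\M$ is invariant only when $n=1$.
\end{proof}

\end{document}
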